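# Ultimate Limits to the Shielding of Quantum Phase Estimation in the Unruh-DeWitt Detector Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best protection that boundaries can give to the phase of a uniformly accelerated two-level atom is determined. The quantum Fisher information is optimized over all boost-invariant linear shields kept at a distance $d$ from the worldline, whatever their cross section and wall response. For longitudinal coupling with Gaussian switching, the circular Dirichlet pipe is exactly optimal at every acceleration, duration and coupling strength. When transitions are included at weak coupling, no shield makes the decay rate vanish. At small acceleration $a$ the least possible rate is $\exp\{-[2E+o(1)]/ad\}$, and the exponent $E>0$ is found for every energy gap and every $d$. With both couplings present, the Dirichlet pipe remains exactly optimal at small $a$ for gaps below a sharp threshold $\omega_0d\approx1.02$. Above it, tuned walls attain the optimal exponent.

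**Keywords:** phase estimation, Unruh-DeWitt model, quantum Fisher information, optimal boundaries

## I. Introduction

Relativistic motion changes the noise acting on a carrier of quantum information. An accelerated qubit experiences the vacuum as a thermal environment [1,2] and gradually loses any phase stored in it. Boundaries reshape the vacuum fluctuations and can slow this loss. In this paper we ask how far that protection can go.

The Unruh-DeWitt (UdW) model, a two-level atom linearly coupled to a scalar field, is the usual setting for the question. Its longitudinal version is exactly solvable. Recent nonperturbative studies treat accelerated detectors in a massive field [3] and static detectors near one or two plates [4].

The precision of a phase estimate is governed by the quantum Fisher information (QFI) [5]. Jin and Yu showed that a plane mirror can protect the QFI of a static atom [6]. Hao and Wu obtained its decay for an accelerated atom between two perpendicular mirrors, and found protection when the atom is close to them [7]. Stargen and Lochan calculated the transition rates in a Dirichlet cylinder [8]. Sahota, Kaushal and Lochan found that tuning the radius of this cylinder makes the decoherence rate very small [9]. Hu and Yu identified the zeros of the relevant Bessel function as blind spots of the atom [10]. Each of these works treats a prescribed environment. Structure-independent bounds exist for emitters at rest [11], but we know of none for an accelerated atom.

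Here we optimize over the environment itself. A wall touching the atom would remove the noise trivially, so we fix the clearance $d$. Our tools are Gauss-Markov quadrature [12,13] and Bougerol's identity for Brownian motion [14]. The quadrature inequality (14) is essentially the dual form of the extremal Gaussian minorant of Carneiro and Littmann [15], and we give a short proof of it. The new statements are Results 1–3.

The paper is organized as follows. First, the shields are defined and the sum rules common to all of them are derived. Second, the QFI is optimized, exactly for longitudinal coupling and then with transitions included. Finally, the magnitudes and the scope of the results are discussed.

## II. Model and Dynamics

The atom has Hamiltonian $\frac12\omega_0\sigma_z$ with $\omega_0>0$. In natural units its worldline is $t=a^{-1}\sinh a\tau$, $x=a^{-1}(\cosh a\tau-1)$, at the origin of the transverse plane. The interaction is

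$$H_I=(\lambda_\parallel\sigma_z+\lambda_\perp\sigma_x)\,\phi(x(\tau)).\tag{1}$$

The Hamiltonian written in Ref. [7] has $\lambda_\perp=0$, while the decay rates used there require both couplings. We treat all cases.

Let $D$ be the transverse disk $r<d$. A *shield of clearance $d$* is any environment in which

$$(\partial_t^2-\partial_x^2+A)\phi=0.\tag{2}$$

Here $A\ge0$ is self-adjoint on a Hilbert space containing $L^2(D)$, and it acts as $-\nabla_\perp^2$ on smooth functions compactly supported in $D$. Nothing else is assumed outside $D$. The class includes mirrors of any cross section, Dirichlet, Neumann and Robin conditions, semitransparent layers, and walls carrying fields of their own. The field starts in its vacuum. From now on $d=1$; units are restored by $a\to ad$, $\omega_0\to\omega_0d$ and $\tau\to\tau/d$.

Let $\psi_k$ be a complete set of transverse modes, with $A\psi_k=m_k^2\psi_k$. The atom sees the shield only through the positive measure

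$$d\mu(m)=\sum_k|\psi_k(0)|^2\,\delta(m-m_k)\,dm,$$

where the sum includes any continuum. For the Dirichlet pipe $r=1$ it is

$$\mu_{\rm p}=\sum_{n\ge1}w_n\delta_{j_n},\qquad w_n=\frac1{\pi J_1(j_n)^2},\tag{3}$$

where $j_1\approx2.405,\ j_2,\dots$ are the positive zeros of $J_0$.

Inside $D$ each mode solves the Helmholtz equation, so its angular mean is $\psi_k(0)J_0(m_kr)$. For a real radial function $u\in L^2(D)$, put $\hat u(m)=\int_Du\,J_0(mr)$. The overlap of $u$ with $\psi_k$ is then $\psi_k(0)\hat u(m_k)$, and completeness gives

$$\int\hat u\hat v\,d\mu=\int_Duv,\qquad \int m^2\hat u\hat v\,d\mu=\int_D\nabla u\cdot\nabla v.\tag{4}$$

The second rule holds for smooth functions of compact support and, by closure, for smooth functions vanishing at $r=1$. The right sides do not depend on the shield.

We need two consequences. Lommel's integral for $u=J_0(pr)$ is

$$\hat u(m)=2\pi\,\frac{mJ_1(m)J_0(p)-pJ_1(p)J_0(m)}{m^2-p^2}.\tag{5}$$

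Taking $p=j_n$, every shield satisfies

$$\int\ell_n\ell_k\,d\mu=w_n\delta_{nk},\qquad\int m^2\ell_n\ell_k\,d\mu=j_n^2w_n\delta_{nk},\qquad \ell_n(m)=\frac{2j_nJ_0(m)}{J_1(j_n)(j_n^2-m^2)},\tag{6}$$

where $\ell_n(j_k)=\delta_{nk}$. Next let $u$ be the indicator of $r<1/L$ with $L\ge1$. Then $\hat u\ge\pi J_0(1)/L^2$ for $m\le L$, and Eq. (4) gives

$$\mu([0,L])\le L^2.\tag{7}$$

Each transverse mode is a $(1+1)$-dimensional field of mass $m$. Along the worldline the Wightman function is therefore $\int W_m(s)\,d\mu$, with

$$W_m(s)=\frac1{4\pi}\int_{-\infty}^{\infty} d\eta\,\exp\Big[-\frac{2im}{a}\cosh\eta\,\sinh\frac{a(s-i0)}2\Big].\tag{8}$$

Its Fourier transform is [2,8]

$$\mathcal G(\omega)=\int\kappa_\omega\,d\mu,\qquad\kappa_\omega(m)=\frac{e^{\pi\omega/a}}{\pi a}K_{i\omega/a}(m/a)^2.\tag{9}$$

For $\omega\ge0$, the function $y(s)=K_{i\omega/a}(e^s/a)$ obeys $a^2y''=(e^{2s}-\omega^2)y$ and decays at infinity. Hence $\kappa_\omega$ is positive and decreasing for $m\ge\omega$. By Sturm comparison, any fixed subinterval of $(0,\omega)$ contains a zero of $\kappa_\omega$ once $a$ is small.

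For $m>\omega$, shift the contour in $K_{i\nu}(x)=\frac12\int e^{-x\cosh t+i\nu t}dt$ by $i\arcsin(\omega/m)$ and use $\cosh t\ge1+t^2/2$. This gives

$$\kappa_\omega(m)\le\frac{e^{-2I_\omega(m)/a}}{2\sqrt{m^2-\omega^2}},\qquad I_\omega(m)=\sqrt{m^2-\omega^2}-\omega\arccos\frac\omega m.\tag{10}$$

The Liouville-Green expansion [16] shows that, as $a\to0$, the two sides of this inequality are asymptotically equal and

$$\kappa_\omega'/\kappa_\omega\sim-2I_\omega'/a,\qquad\kappa_\omega''/\kappa_\omega\sim(2I_\omega'/a)^2,\tag{11}$$

uniformly for $m$ bounded away from $\omega$. We write $I=I_{\omega_0}$, with $I(m)=0$ for $m\le\omega_0$.

At weak coupling the atom follows the standard Lindblad equation [7,17], with $\gamma_\mp=\lambda_\perp^2\mathcal G(\pm\omega_0)$ and $\gamma_z=\lambda_\parallel^2\mathcal G(0)$. The transverse part of its Bloch vector decays at the rate $\frac12(\gamma_++\gamma_-+4\gamma_z)$.

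## III. Phase estimation and results

The initial state is $\cos\frac\theta2|1\rangle+e^{i\varphi}\sin\frac\theta2|0\rangle$ with $0<\theta<\pi$. Changing $\varphi$ only rotates the Bloch vector about the $z$ axis, so the QFI is the squared length of its transverse part. At weak coupling,

$$F_\varphi=\sin^2\theta\,e^{-\Gamma\tau},\qquad\Gamma=\int f\,d\mu,\tag{12}$$

$$f=\lambda_\perp^2(1+e^{-2\pi\omega_0/a})\,\kappa_{\omega_0}+4\lambda_\parallel^2\,\kappa_0.\tag{13}$$

We first show that every shield obeys

$$\int e^{-sm^2}d\mu\ \ge\ \sum_nw_ne^{-sj_n^2}\qquad(s>0).\tag{14}$$

Let $P(z)$ be the polynomial of degree at most $2N-1$ that matches $e^{-sz}$ and its derivative at $z=j_1^2,\dots,j_N^2$. The $2N$th derivative of $e^{-sz}$ is positive, so Hermite's remainder formula gives $P(z)\le e^{-sz}$.

Put $\Phi_N(m)=\prod_{n>N}(1-m^2/j_n^2)$. Then $|\Phi_N|\le1$ on the real axis. For $m^2\le2j_N^2$, each factor has modulus at most one. For larger $m$, $\Phi_N$ is $J_0$ divided by $N$ factors of modulus at least one.

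The functions $\ell_1,\dots,\ell_N$ span $\Phi_N$ times the polynomials in $m^2$ of degree below $N$. Thus $\Phi_N^2P(m^2)$ is a combination of the integrands in Eq. (6), and its integral may be evaluated with $\mu_{\rm p}$:

$$\int e^{-sm^2}d\mu\ge\int\Phi_N^2P\,d\mu=\sum_{n\le N}w_n\Phi_N(j_n)^2e^{-sj_n^2}.$$

Since $\Phi_N(j_n)\to1$, Fatou's lemma gives Eq. (14).

The pipe therefore minimizes the integral of any positive mixture of the Gaussians $e^{-sm^2}$. If the mixture has a density in $s$, equality forces equality in Eq. (14) on a set of positive measure. Analyticity and uniqueness of the Laplace transform then give $\mu=\mu_{\rm p}$.

Now take $\lambda_\perp=0$, allow $\lambda_\parallel\neq0$ to have any size, and switch the interaction with $\chi(\tau)=e^{-\pi\tau^2/2T^2}$. Field commutators are c-numbers, so the evolution is $\exp(-i\lambda_\parallel\sigma_z\int\chi\phi\,d\tau)$ up to a global phase. Without approximation,

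$$F_\varphi=\sin^2\theta\,\exp\Big[-4\lambda_\parallel^2\int v_T\,d\mu\Big],$$

$$v_T(m)=T\int ds\,e^{-\pi s^2/4T^2}W_m(s)=\frac{T^2}\pi\int d\omega\,e^{-\omega^2T^2/\pi}\kappa_\omega(m).\tag{15}$$

The functions $\kappa_\omega$ oscillate in $m$, but $v_T$ turns out to be a positive Gaussian mixture. Let $X_u$ be a standard Brownian motion and $Y_t=\int_0^te^{2X_u}du$. Bougerol's identity [14] states that, for real $k$,

$$\mathbb E\,e^{ik\sinh X_t}=\mathbb E\,e^{-k^2Y_t/2}.$$

Insert Eq. (8) in Eq. (15). The $s$ integral may be done first: the double integral converges absolutely on a line slightly below the real $s$ axis, and at fixed $\eta$ the contour can be moved back. Under the Gaussian weight, $as/2$ is distributed as $X_t$ with $t=a^2T^2/2\pi$. Hence

$$v_T(m)=\frac{T^2}{2\pi}\int d\eta\ \mathbb E\exp\Big[-\frac{2Y_t\cosh^2\eta}{a^2}\,m^2\Big].\tag{16}$$

This is a positive mixture with a density, so Eq. (14) yields the exact optimum.

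**Result 1.** *For longitudinal coupling of any strength, and for all $a,T>0$, every shield satisfies*

$$F_\varphi\le\sin^2\theta\,\exp\Big[-4\lambda_\parallel^2\sum_nw_nv_T(j_n)\Big].\tag{17}$$

*Equality holds if and only if $\mu=\mu_{\rm p}$, and in particular for the Dirichlet pipe.*

The pipe is also optimal for any integrable switching that is a positive mixture of centered Gaussians, such as $e^{-|\tau|/T}$, because its autocorrelation is again such a mixture. Moreover, any other shield acts on the atom as the pipe followed by extra dephasing. The pipe is therefore best for every parameter of the initial state, with or without an ancilla.

We next include transitions and minimize $\Gamma$. With $\nu=\omega_0/a$, the product formula $K_{i\nu}(x)^2=2\int_0^\infty K_0(2x\cosh t)\cos2\nu t\,dt$ gives

$$f(m)=\frac4{\pi a}\int_0^\infty K_0\Big(\frac{2m\cosh t}a\Big)\big[\lambda_\perp^2\cosh(\pi\nu)\cos2\nu t+2\lambda_\parallel^2\big]dt.$$

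Also $K_0(x)=\frac12\int_0^\infty e^{-u-x^2/4u}\,du/u$ is a Gaussian mixture. So Eq. (14) applies whenever $\lambda_\perp^2\cosh\pi\nu\le2\lambda_\parallel^2$.

Small accelerations need a different argument. Let $\omega_c\approx1.021$ solve $I_{\omega_c}(j_1)=\omega_c$. Suppose $\lambda_\parallel\ne0$ and $\omega_0<\omega_c$, so that $\omega_0<I(j_1)$. Below, $c$ and $C$ are positive constants independent of $a$, $n$ and the shield, and $a$ is small. By Eq. (11),

$$cf/a\le-f'\le Cf/a,\qquad f''\ge cf/a^2\qquad(m\ge j_1-\tfrac12).\tag{18}$$

On the windows $|m-j_n|\le\frac12$, the function $\ell_n$ has no zero, and $\ell_n(j_n+x)\to\sin x/x$ with its derivatives as $n\to\infty$. Hence $f/\ell_n^2$ also obeys Eq. (18) on its window, uniformly in $n$. Being decreasing and convex in $m$, it is convex in $z=m^2$. Multiplying its tangent at $z=j_n^2$ by $\ell_n^2$ gives

$$g_n=\ell_n^2\,[f(j_n)-s_n(z-j_n^2)],\qquad c\le\frac{aj_ns_n}{f(j_n)}\le C.$$

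By Eq. (6), $\int g_n\,d\mu=w_nf(j_n)$ for every shield. It therefore suffices to prove $\sum_{n\le N}g_n\le f$ for all $N$.

Put $q=J_0(m)^2/(1+m^2)$. Each $g_n$ obeys three bounds:

- On its window, $g_n\le f$ by convexity.
- To the right of it, $z-j_n^2\ge j_n$, so $g_n\le-\frac12s_n(z-j_n^2)\ell_n^2\le0$.
- To the left of it, $j_n^2-z\ge cj_n$ and $J_1(j_n)^{-2}\le Cj_n$, so $g_n\le Cj_n^3f(j_n)\,q/a$.

The windows are disjoint. With $m_*=j_1+\frac12$ we obtain

$$\sum_{n=2}^Ng_n\le\Sigma\,q+f\,\mathbf 1_{m>m_*},\qquad\Sigma=\frac Ca\sum_{n\ge2}j_n^3f(j_n)=o(f(m_*)),$$

where the last estimate follows from Eq. (18). It remains to check that $g_1+\Sigma q\le f\,\mathbf 1_{m\le m_*}$.

- For $m>m_*$, we have $g_1\le-cs_1q$ and $s_1\gg\Sigma$.
- On the first window, convexity gives $f-g_1\ge cf(m_*)(z-j_1^2)^2\ell_1^2\ge cf(m_*)\,q\ge\Sigma q$.
- For $m<j_1-\frac12$, we have $g_1+\Sigma q\le Cf(j_1)/a$. On $[\omega_0,j_1-\frac12]$, $f\ge f(j_1-\frac12)\ge e^{c/a}f(j_1)$. On $[0,\omega_0]$, $f\ge4\lambda_\parallel^2\kappa_0(\omega_0)\ge ce^{-2\omega_0/a}$. This exceeds $Cf(j_1)/a$, because $f(j_1)\le Ce^{-2I(j_1)/a}$ and $\omega_0<I(j_1)$.

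The required inequality holds in all three ranges.

**Result 2.** *The Dirichlet pipe exactly minimizes the decay rate, with $\Gamma_{\min}=\sum_nw_nf(j_n)$, in each of two cases:*

*(a) $\lambda_\perp^2\cosh(\pi\omega_0/a)\le2\lambda_\parallel^2$;*

*(b) $\lambda_\parallel\ne0$, $\omega_0<\omega_c$, and $a$ is below a positive threshold depending only on $\omega_0$ and $\lambda_\perp/\lambda_\parallel$.*

For larger gaps, modes with $m<\omega_0$ can be hidden in the zeros of $\kappa_{\omega_0}$, and the optimum changes. Assume $\lambda_\perp\neq0$ and define

$$h(m)=\frac{mJ_1(m)}{J_0(m)}=\sum_n\frac{2m^2}{j_n^2-m^2},$$

which increases with $m^2$ between its poles. For $0\le b<\min(\omega_0,j_1)$, set

$$\beta=\max\Big\{0,\frac{h(b)-h(\omega_0)}{\omega_0^2-b^2}\Big\},\qquad\alpha=h(\omega_0)+\beta\omega_0^2\ge0,\tag{19}$$

$$Q(m)=mJ_1(m)-(\alpha-\beta m^2)J_0(m).\tag{20}$$

If $J_0(\omega_0)=0$, take instead $\beta=0$ and $Q=J_0$. The zeros of $Q$ are simple in $m^2$. They include $\omega_0$, and also $b$ when $\beta>0$. Let $M(b)$ be the first zero above $\omega_0$, and define

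$$E=\begin{cases}I(M(0)),&\lambda_\parallel=0,\\[3pt] \max\big\{I(j_1),\ \sup_b\min[\,b,\,I(M(b))\,]\big\},&\lambda_\parallel\ne0.\end{cases}\tag{21}$$

In both cases $E>0$. We show that $E$ is the best exponent, first by bounding all shields and then by constructing one.

The bound and the construction both use a pipe whose wall carries fields $\xi_1,\dots,\xi_n$. Its operator $A$ is defined by the quadratic form

$$\int_D|\nabla\psi|^2+\oint\Big[\alpha\psi^2+\sum_k\big(p_k\xi_k^2-2\sqrt{\varepsilon_k}\,\xi_k\psi\big)\Big],$$

with squared norm $\int_D\psi^2+\oint[\beta\psi^2+\sum_k\xi_k^2]$, where $\beta,\varepsilon_k\ge0$ and $p_k>0$. Eliminating the $\xi_k$ leaves the wall condition $-\partial_r\psi=\Theta\psi$. The radial modes $J_0(mr)$ therefore obey

$$h(m)=\Theta(m^2)\equiv\alpha-\beta m^2-\sum_k\frac{\varepsilon_k}{p_k-m^2}.\tag{22}$$

Only these modes contribute to $\mu$, each with positive weight. Angular dependence raises the form, so $A\ge0$ whenever the lowest radial eigenvalue is nonnegative. With $\varepsilon_k=0$ and the parameters (19), the atoms of $\mu$ are exactly the zeros of $Q$. We call this the reference pipe; for $Q=J_0$ it is the Dirichlet pipe.

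For the bound, fix $L>M=M(b)$ and put

$$g(m)=\frac{(L^2-m^2)\,Q(m)^2}{(m^2-\omega_0^2)(m^2-M^2)^2}\times\begin{cases}1,&\beta=0,\\ (m^2-b^2)^{-1},&\beta>0.\end{cases}$$

This function is bounded, and it is positive only within $[0,b)\cup(\omega_0,L)$.

Its integral is the same for every shield. Indeed, for a zero $p$ of $Q$ let $e_p=J_0(pr)/[2\pi J_0(p)]$. Equation (5) gives

$$\hat e_p=\frac{Q(m)}{m^2-p^2}-\beta J_0(m).$$

If $\beta=0$, then $g$ is a combination of $\hat e_{\omega_0}\hat e_M$ and $\hat e_M^2$. When $Q=J_0$, the corresponding $\ell_n$ replace the $\hat e_p$. If $\beta>0$, then $g$ is proportional to $(L^2-m^2)(\hat e_b-\hat e_M)(\hat e_{\omega_0}-\hat e_M)$, and both $e_b-e_M$ and $e_{\omega_0}-e_M$ vanish at $r=1$. In each case Eq. (4) fixes the integral.

We evaluate it in the reference pipe. There $g$ vanishes at every atom except $M$, and $g(M)>0$. Thus every shield satisfies

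$$\mu\big([0,b)\cup(\omega_0,L)\big)\ge c>0\qquad(L>M(b)),\tag{23}$$

with $c$ depending only on $\omega_0$, $b$ and $L$. The function $(L^2-m^2)\ell_1^2$ gives in the same way

$$\mu([0,L))\ge c>0\qquad(L>j_1).\tag{24}$$

Taking $b=0$ in Eq. (23) yields, for every $a>0$,

$$\Gamma\ge c\,\lambda_\perp^2\,\kappa_{\omega_0}(L)>0\qquad(L>M(0)).\tag{25}$$

For $\lambda_\parallel=0$, letting $a\to0$ and then $L\downarrow M(0)$ shows that the exponent cannot exceed $E$.

For $\lambda_\parallel\ne0$, take any $E'>E$ and define $L$ by $I(L)=E'$. On $U=[0,E')\cup(\omega_0,L)$ we have $f\ge e^{-[2E'+o(1)]/a}$. It remains to show $\mu(U)\ge c$, and there are three cases.

- If $E'>j_1$, apply Eq. (24) to $[0,E')$.
- If $E'>\omega_0$, then $U=[0,L)$. Also $L>j_1$, because $E'>I(j_1)$, so Eq. (24) applies again.
- Otherwise choose $b\in(E,E')$, which is an allowed value. Equation (21) forces $I(M(b))\le E$. Hence $L>M(b)$, and Eq. (23) applies.

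So no shield has an exponent above $E$.

For the construction, fix $b$ and a small $\delta>0$. Define $n$ by $j_{n-1}<\omega_0\le j_n$, with $j_0=0$, and choose distinct $p_1,\dots,p_n>j_{n+1}^2$. As a function of $m^2$, $h-\Theta$ increases from $-\infty$ to $+\infty$ on each of the intervals $(-\infty,j_1^2),(j_1^2,j_2^2),\dots,(j_n^2,j_{n+1}^2)$. Each interval thus contains exactly one root $m_i^2$ of Eq. (22), which depends continuously on the parameters.

The reference pipe has $m_1\ge b$, $m_n=\omega_0$ and $m_{n+1}=M(b)$. Use Eq. (19) with $b$ slightly increased and $\omega_0$ slightly decreased. Then

$$b<m_1,\qquad m_n<\omega_0,\qquad m_{n+1}>M(b)-\delta.\tag{26}$$

This also holds when $\omega_0=j_n$, where $\alpha$ becomes large and $m_i\to j_i$. Now set all $\varepsilon_k$ equal to a positive number so small that Eq. (26) persists.

To move $m_1,\dots,m_n$ to nearby prescribed points $x_1,\dots,x_n$, we solve

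$$\sum_k\frac{\varepsilon_k}{p_k-x_i^2}=\alpha-\beta x_i^2-h(x_i),\qquad i=1,\dots,n.$$

The matrix is a Cauchy matrix and is invertible. For $x_i$ in small neighborhoods of $m_i$, independent of $a$, the solution stays positive and Eq. (26) still holds.

For all small $a$, each neighborhood contains a zero of $\kappa_{\omega_0}$, and we choose these zeros as the $x_i$. The resulting operator is positive, and its first $n$ radial modes cause no transitions. Equations (7) and (10) bound all remaining contributions:

$$\Gamma\le C\big[\lambda_\perp^2e^{-2I(M(b)-\delta)/a}+\lambda_\parallel^2e^{-2b/a}\big].$$

Letting $\delta\to0$ and optimizing $b$ gives the terms of Eq. (21) that contain $M$. The term $I(j_1)$ is attained by the Dirichlet pipe. The two bounds therefore agree.

**Result 3.** *Let $\lambda_\perp\ne0$. At every $a>0$, the infimum of $\Gamma$ over all shields is strictly positive. For every $\omega_0>0$,*

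$$\lim_{a\to0}\Big(-\frac a2\ln\inf_{\rm shields}\Gamma\Big)=E,\tag{27}$$

*with $E$ given by Eq. (21).*

For $\lambda_\parallel\ne0$ and $\omega_0<j_1$, all the $M(b)$ equal $M(0)>j_1$, so $E=\max\{I(j_1),\min[\omega_0,I(M(0))]\}$. This exceeds $I(j_1)$ exactly when $\omega_0>\omega_c$. The threshold in Result 2(b) is thus sharp: just above it, a tuned wall beats the Dirichlet pipe by an exponentially large factor.

The exponent stays positive however many wavelengths separate the atom from the wall. For $\lambda_\parallel=0$ and large $\omega_0$, the asymptotic form of the Bessel functions gives $M(0)-\omega_0\to\pi$, so $E\sim(2\pi)^{3/2}/(3\sqrt{\omega_0})$. Distant boundaries have little effect in the geometry of Ref. [7], but this is not true of shields in general. The minima found in Ref. [9], on the other hand, can never be exact zeros.

Finally we restore $d$ and compare with the two mirrors of Ref. [7], at distances $d_1,d_2\ge d$ from the atom. As $a\to0$, their $\mathcal G(\omega_0)$ tends to a nonzero constant, whereas the optimal rate is exponentially small. Their dephasing spectrum and the optimal one behave as

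$$\mathcal G_{\rm mirrors}(0)\simeq\frac{4a^5d_1^2d_2^2}{15\pi^2},\qquad\mathcal G_{\rm p}(0)\simeq\frac{e^{-2j_1/ad}}{2\pi j_1J_1(j_1)^2\,d}.$$

As an example, take values from the figures of Ref. [7]: $a=1$, $\omega_0=10$, and the atom at distance $0.4$ from the corner at angle $0.1\pi$. The formula given there yields $\mathcal G(\omega_0)\approx1.2$. A Dirichlet pipe with the same clearance, $d\approx0.124$, has $\mathcal G(\omega_0)<10^{-5}$ by Eq. (10).

## IV. Discussion

An empty region around an accelerated atom imposes sum rules on the noise that any shield leaves behind, and these rules set the limit of protection. For longitudinal coupling, the Dirichlet pipe attains the limit exactly at finite times. With transitions included, the QFI cannot be frozen, but its lifetime can be made exponentially long in $1/ad$ for any gap. The best exponent is Eq. (21).

For $a=10^{16}g$, the length $1/a$ is about $0.92$ m. A clearance of $10$ cm then gives the dephasing exponent $2j_1/ad\approx44$. A gap $\omega_0=10^9\,{\rm s}^{-1}$ corresponds to $\omega_0d\approx0.33$, below the threshold $\omega_c$.

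The results concern a pointlike atom, a scalar field, and shields of the form (2), which are invariant under translations and boosts along the motion. Materials with a preferred rest frame lie outside this class. Result 1 is nonperturbative. Results 2 and 3 concern the weak-coupling rate, with that limit taken before $a\to0$. The acceleration threshold in Result 2(b) has not been evaluated. Result 3 fixes the exponent but not the prefactor, and its walls must be tuned to the acceleration.
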